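\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\erf}{erf}
\newcommand{\Om}{\Omega}
\newcommand{\cl}{\overline{\Omega}}
\newcommand{\pa}{\partial}
\newcommand{\La}{\Lambda}
\newenvironment{pf}{{\noindent\bf Proof. }}{\hfill$\Box$\medskip}
\numberwithin{equation}{section}

\begin{document}

\begin{center}\large\bf
Boundary singularities and rigidity of smooth solutions\\
for critical SQG on bounded domains
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip5mm

\begin{center}
\begin{minipage}{135mm}
\footnotesize
{\sc Abstract.}
We determine how regular the global solutions of the critical surface quasi-geostrophic equation are at the boundary of a smooth bounded domain. They belong to $C^{2,\gamma}$ for all $\gamma<1$. At distance $r$ from the boundary they contain a term $r^3\log r$, with an explicit coefficient that is proportional to the curvature and generically nonzero. We also classify the solutions that are smooth up to the boundary. On every domain, a solution of class $C^9$ during some time interval is either a Dirichlet eigenfunction or a radial solution on a disc or an annulus.
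\end{minipage}
\end{center}

\section{Introduction}

Let $\Om\subset\mathbb R^2$ be a bounded connected open set with $C^\infty$ boundary. We study
\begin{equation}\label{QG1}
\pa_t\theta+u\cdot\nabla\theta+\La\theta=0,\quad u=\nabla^\perp\psi,\quad \psi=\La^{-1}\theta,
\qquad t>0,\ x\in\Om,
\end{equation}
\begin{equation}\label{QG2}
\theta(0,x)=\theta_0(x),\qquad x\in\Om .
\end{equation}
Here $\nabla^\perp=(-\pa_2,\pa_1)$, $A=-\Delta_D$ is the Dirichlet Laplacian, and $\La=A^{1/2}$. This is the critical surface quasi-geostrophic (SQG) equation, which models the temperature on a horizontal boundary of a rotating stratified fluid \cite{Pe}. Our aim is to decide whether its solutions are smooth up to $\pa\Om$.

Without a boundary the theory is well developed. Small data were treated by Constantin, C\'ordoba and Wu \cite{CCW}. Global regularity for large data is due to Kiselev, Nazarov and Volberg \cite{KNV} and to Caffarelli and Vasseur \cite{CaVa}; another proof is in \cite{CV}. For critical Besov spaces and analyticity we refer to \cite{WZ,Iw20}. On the half plane, Iwabuchi \cite{IwHalf} proved by odd reflection that solutions are analytic up to the boundary.

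The study of bounded domains was started by Constantin and Ignatova \cite{CI16,CI17}, who obtained weak solutions, local strong solutions and interior bounds; see also \cite{CN,CI20}. Stokols and Vasseur \cite{SV} proved H\"older continuity up to the boundary. On a ball, Iwabuchi \cite{IwBall} constructed local solutions, and small global ones, in critical Besov spaces. Constantin, Ignatova and Q.-H. Nguyen \cite{CIN} then proved an a priori bound in $L^1_tC^{1,\gamma}_x$, which gives global strong solutions for large data. The forced problem is studied in \cite{AL}. It is natural to expect that these solutions are $C^\infty$ up to the boundary, as on the half plane, and such a statement appears in \cite{CIN}. We show that this is true only for solutions whose nonlinear term vanishes identically.

Let $X^s=D(\La^s)$, with norm $\|f\|_s=\|\La^sf\|_{L^2}$, so that $X^2=H^2\cap H^1_0$. For $\theta_0\in X^2$, the problem \eqref{QG1}, \eqref{QG2} has a unique solution such that
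\begin{equation}\label{class}
\theta\in L^\infty(0,T;X^2)\cap L^2(0,T;X^{5/2})\qquad\text{for every }T>0 .
\end{equation}
This follows from the local theory in $H^2$ \cite{CI16,CN}, the a priori bound \cite[Theorem 2]{CIN}, and continuation in $H^2$ \cite[Theorem 4, $m=2$]{CIN}. By a solution we always mean this one. Our results concern positive times, so they also apply to a rougher solution once it has entered the class \eqref{class}.

Fix a nonnegative $\phi_0\in C_0^\infty(\mathbb R)$ supported in $[1/2,2]$ such that the functions $\phi_j(\lambda)=\phi_0(2^{-j}\lambda)$, $j\in\mathbb Z$, add up to $1$ for $\lambda>0$. We write $B^s$ for the Besov space $\dot B^s_{\infty,\infty}(\La)$, whose norm is
\[
\|f\|_{B^s}=\sup_{j}2^{js}\|\phi_j(\La)f\|_{L^\infty}.
\]
On $\pa\Om$, let $\nu$ be the inner unit normal and $\tau$ the unit tangent with $(\tau,\nu)$ positively oriented. A prime denotes the arclength derivative in the direction $\tau$. The curvature $\kappa$ is defined by $\tau'=\kappa\nu$, and $f_\nu=\nu\cdot\nabla f$. A set of times is called \emph{discrete} if it has no accumulation point in $(0,\infty)$.

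The first result gives the optimal regularity and the leading singularity.

\begin{thm}\label{thm:1}
{\rm (i)} Let $\theta_0\in X^2$. Then $\theta(t)\in B^3$ for every $t>0$, and $\theta$ is real analytic from $(0,\infty)$ to $C^{2,\gamma}(\cl)$ for every $\gamma<1$. For $t>0$ and $x\in\pa\Om$, as $r\downarrow0$,
\begin{equation}\label{expansion}
\theta(t,x+r\nu)=\theta_\nu\Big(r+\frac{\kappa}{2}r^2\Big)+\frac{\Gamma_1}{3\pi}\,r^3\log r+O(r^3),
\end{equation}
where
\begin{equation}\label{Gamma1}
\Gamma_1=4\kappa\,(\theta_\nu\psi_\nu'-\psi_\nu\theta_\nu').
\end{equation}

{\rm (ii)} There is an open dense set $\mathcal U\subset X^2$, with $\mathcal U\cap C_0^\infty(\Om)$ dense in $C_0^\infty(\Om)$, which has the following property. If $\theta_0\in\mathcal U$, then for all $t$ outside a discrete set, $\Gamma_1(t,\cdot)\not\equiv0$ and $\theta(t)$ belongs neither to $W^{3,\infty}(\Om)$ nor to $H^{7/2}(\Om)$.
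\end{thm}

We call a solution \emph{trivial} if $\theta_0$ is zero or a Dirichlet eigenfunction, or if $\Om$ is a disc or a concentric annulus and $\theta_0$ is radial. In these cases $u\cdot\nabla\theta\equiv0$, and $\theta=e^{-t\La}\theta_0$ is smooth on $(0,\infty)\times\cl$. Our main theorem says that every other solution is singular.

\begin{thm}\label{thm:2}
Let $\theta$ be a nontrivial solution. There is $k\in\{1,2,3,4\}$ such that for every $t>0$ we have $\theta(t)\in B^{2k+1}$ and
\begin{equation}\label{expk}
(-\Delta)^k\theta(t,x+r\nu)=\frac2\pi\,\Gamma_k(t,x)\,r\log\frac1r+O(r),\qquad x\in\pa\Om .
\end{equation}
The function $\Gamma_k$ is continuous, and $\Gamma_k(t,\cdot)\not\equiv0$ for all $t$ outside a discrete set. At these times $\theta(t)$ lies in $C^{2k,\gamma}(\cl)$ for $\gamma<1$ and in $H^s(\Om)$ for $s<2k+\frac32$, but
\[
\theta(t)\notin W^{2k+1,\infty}(\Om),\qquad \theta(t)\notin H^{2k+3/2}(\Om).
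\]
If the curvature of the outer boundary curve vanishes somewhere or is constant, then $k\le2$.
\end{thm}

\begin{cor}
If $\theta(t)\in C^9(\cl)$ for a set of times that is not discrete, then $\theta$ is trivial. In particular, if $\Om$ is neither a disc nor a concentric annulus, no nonzero $\theta_0\in C_0^\infty(\Om)$ gives a solution that is smooth up to the boundary on any time interval.
\end{cor}

On the ball we can say more.

\begin{thm}\label{thm:3}
Let $\Om$ be a disc and let $\theta$ be nontrivial. Then $k\le2$, and $k=1$ if $\theta_0\ge0$. For all $t$ outside a discrete set, $\Gamma_k(t,\cdot)$ has only finitely many zeros on $\pa\Om$.
\end{thm}

Theorem 1 of \cite{CIN} (we refer to the arXiv version) states that the regularity $H^m\cap H_0^1$ persists for every $m>5/2$. By Theorem \ref{thm:1} this fails for $m\ge7/2$ on every smooth bounded domain, even for data in $C_0^\infty$. The higher energy estimates would require $\Delta(u\cdot\nabla\theta)$ to vanish on the boundary, and in general it does not. The a priori bound of \cite{CIN} and the existence of global strong solutions are not affected. We do not know whether the values $k=2,3,4$ actually occur.

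We now describe the proofs. It is known that $u\cdot\nabla\theta$ vanishes on $\pa\Om$ \cite{CN,IwBall}. Its Laplacian equals $\Gamma_1$ there, so the equation forces $\La^3\theta=\Gamma_1$ on $\pa\Om$. On the other hand, $\La^{-1}h$ has a logarithmic singularity wherever $h$ has a nonzero boundary value; see \cite{CaSt,Gr} for this linear phenomenon. The transport term has the same order as $\La$ and is not small. We handle it by the spectral localization of \cite{WZ,IwBall} and a commutator estimate for $\phi_j(\La)$. The commutator estimate in \cite{IwBall} is for a decomposition built from resolvents. We obtain the dyadic one from a double operator integral in the sense of \cite{BS}.

For Theorem \ref{thm:2}, we show that each gain of two more derivatives requires one more boundary identity, $\Gamma_k=0$. By analyticity in time, proved with the parameter trick of \cite{An}, an identity that holds on a time interval holds for all $t>0$. We can therefore let $t\to\infty$. Dirichlet quotients, as in Foias and Saut \cite{FS}, produce two eigenfunctions with different eigenvalues that inherit the identities. The last step is a rigidity result for this overdetermined problem: four identities force the boundary to consist of concentric circles (Proposition \ref{prop:rigid}).

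Section 2 contains the linear estimates and the boundary identities. Theorem \ref{thm:1} is proved in Section 3, and Theorems \ref{thm:2} and \ref{thm:3} in Section 4. The appendix treats the boundary behavior of $\La^{-1}h$.

\bigskip
\noindent{\bf Notations.}
We write $\{f,g\}=\nabla^\perp f\cdot\nabla g$ and $d(x)={\rm dist}(x,\pa\Om)$. The inner product of $X^s$ is $\langle\cdot,\cdot\rangle_s$, and $\langle\cdot,\cdot\rangle=\langle\cdot,\cdot\rangle_0$. We fix an orthonormal basis of real eigenfunctions, $\La e_n=\lambda_ne_n$, with $0<\lambda_1<\lambda_2\le\cdots$. Identities in $\bigcup_sX^s$ are understood by pairing with each $e_n$. We abbreviate $\phi_j(\La)$ to $\phi_j$ and put $\widetilde\phi_j=\phi_{j-1}+\phi_j+\phi_{j+1}$. Each $\phi_jf$ is a finite sum of eigenfunctions, hence smooth on $\cl$, and it is zero for all $j$ below a fixed integer. For noninteger $s>0$, $C^s=C^s(\cl)$ is the H\"older space. On a disc or an annulus, $\pa_\vartheta$ is the angular derivative.

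\section{Preliminary}

\subsection{Function spaces and spectral multipliers}

We use the following known facts. For (i) see \cite{IMT}, and for (ii) see \cite[Chapter IV]{LSU}. Part (iii) follows from the semigroup characterization of $B^s$ \cite{Iw18}, from \cite[Section 3.1]{Lu} and from Schauder estimates. For (iv) see \cite{Fu,Se}.

\begin{lem}\label{lem:known}
{\rm (i)} There is $N$ such that $\|\varphi(2^{-j}\La)\|_{L^\infty\to L^\infty}\le C\|\varphi\|_{C^N}$ for all $j$ and all smooth $\varphi$ supported in $[1/8,8]$.

{\rm (ii)} The operators $e^{-sA}$ are positive contractions on $L^\infty$, and their norm decays exponentially as $s\to\infty$. Their kernels satisfy
\[
H_s(x,y)+s^{1/2}|\nabla_xH_s(x,y)|\le Cs^{-1}e^{-c|x-y|^2/s},\qquad 0<s\le1 .
\]

{\rm (iii)} For noninteger $s>0$, with equivalent norms,
\[
B^s=\{f\in C^s:\ \Delta^if=0\text{ on }\pa\Om\text{ whenever }0\le2i<s\}.
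\]

{\rm (iv)} For $s\ge0$ we have $X^s\subset H^s$. If $s-\frac12$ is not an even integer, then, with equivalent norms,
\[
X^s=\{f\in H^s:\ \Delta^if=0\text{ on }\pa\Om\text{ whenever }0\le 2i<s-\tfrac12\}.
\]
If $f\in X^{1/2}$, then $\int_\Om f^2/d<\infty$. For $1<p<\infty$, $\|\La f\|_{L^p}\simeq\|\nabla f\|_{L^p}$ on $W^{1,p}_0$.
\end{lem}

It follows that $\La^a:B^s\to B^{s-a}$ is an isomorphism, that $L^\infty\subset B^0$, and that $X^{s+1}\subset B^s\subset X^{s'}$ for $s'<s$. If $f$ has spectrum in $[2^{j-2},2^{j+2}]$, then for $s>0$
\begin{equation}\label{bern}
\|f\|_{C^s}\le C_s2^{js}\|f\|_{L^\infty},\qquad
\|e^{-sA}f\|_{L^\infty}\le Ce^{-cs4^j}\|f\|_{L^\infty}.
\end{equation}
For a vector field $F$, with $\dv F$ taken in $H^{-1}=X^{-1}$, we have
\begin{equation}\label{div}
\|\phi_j\dv F\|_{L^\infty}\le C2^{j(1-\sigma)}\|F\|_{C^\sigma},\qquad 0\le\sigma\le1,
\end{equation}
and no boundary condition on $F$ is needed. Indeed, for $\sigma=0$ we factor $e^{-4^{-j}A}$ out of $\phi_j$ and use (i) and (ii). The case $\sigma=1$ follows from (i), and the other cases by interpolation.

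The next lemma carries analyticity from a weak norm to a strong one.

\begin{lem}\label{lem:two}
Let $I$ be an open interval. If $F:I\to X^2$ is real analytic and locally bounded in $B^s$, where $s>0$, then $F:I\to B^{s'}$ is real analytic for every $s'<s$.
\end{lem}

\begin{pf}
Extend $F$ to a bounded holomorphic function on a small disc centered at $t_0\in I$. The functions $\log\|\phi_jF(z)\|_{L^\infty}$ are subharmonic. They are at most $C$ on the disc and at most $C-js\log2$ on the real diameter. Let $\omega(z)$ be the harmonic measure of the diameter in the half disc that contains $z$. For $j\geq0$ the maximum principle gives $\|\phi_jF(z)\|_{L^\infty}\le C2^{-js\omega(z)}$. Since $\omega(z)\to1$ as $z\to t_0$, the series $\sum_j\phi_jF(z)$ converges uniformly in $B^{s'}$ near $t_0$.
\end{pf}

\subsection{Commutator estimates}

In this subsection and the next,
\begin{equation}\label{adm}
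b=\nabla^\perp\eta,\qquad \eta\in C^{5/2},\qquad \eta=0\text{ on }\pa\Om,\qquad Zf=\dv(bf),
\end{equation}
and constants may depend on $\|\eta\|_{C^{5/2}}$. The field $b$ is divergence free and tangent to $\pa\Om$. Hence, if $f\in C^1(\cl)$ vanishes on $\pa\Om$, so does $Zf=b\cdot\nabla f$.

\begin{prop}\label{prop:comm}
We have
\begin{align}
\|[\phi_j,Z]f\|_{L^\infty}&\le C2^{-js}\|f\|_{B^s},&&0<s<\tfrac32,\quad f\in B^s,\label{comm1}\\
\|[\La,Z]f\|_{B^{s-1}}&\le C\|f\|_{B^s},&&0<s<1,\quad f\in B^s\cap X^1.\label{comm2}
\end{align}
\end{prop}

\begin{pf}
Let $T=[A,Z]$, and let $f,g$ be finite sums of eigenfunctions. Since $Zf$ and $Zg$ vanish on $\pa\Om$, and $\int_\Om b\cdot\nabla(\nabla f\cdot\nabla g)=0$,
\begin{align*}
\langle Tf,g\rangle=\langle Zf,Ag\rangle+\langle Af,Zg\rangle
&=\int_\Om\nabla Zf\cdot\nabla g+\nabla f\cdot\nabla Zg\\
&=\int_\Om S\nabla f\cdot\nabla g,\qquad S=\nabla b+(\nabla b)^T .
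\end{align*}
Thus $Tf=-\dv(S\nabla f)$ with $S\in C^{1/2}$. If $f$ has spectrum in $[2^{k-2},2^{k+2}]$, then \eqref{bern} and \eqref{div} with $\sigma=0$ and $\sigma=\frac12$ give
\begin{equation}\label{Tlk}
\|\widetilde\phi_lTf\|_{L^\infty}\le C2^{k+l-(l-k)_+/2}\|f\|_{L^\infty}.
\end{equation}

For a smooth function $\varphi$ on $(0,\infty)$, put $m(\lambda,\mu)=(\varphi(\lambda)-\varphi(\mu))/(\lambda^2-\mu^2)$, extended smoothly to the diagonal. Then
\[
\langle[\varphi(\La),Z]e_n,e_p\rangle=m(\lambda_p,\lambda_n)\langle Te_n,e_p\rangle .
\]
Let $M_{lk}(y,z)=m(2^ly,2^kz)\phi_0(y)\phi_0(z)$. By Fourier inversion,
\[
\phi_l[\varphi(\La),Z]\phi_k=\iint\widehat M_{lk}(\xi,\zeta)\,
e^{i\xi2^{-l}\La}\,\widetilde\phi_l\,T\,e^{i\zeta2^{-k}\La}\widetilde\phi_k\,d\xi\,d\zeta .
\]
On the relevant spectral intervals, Lemma \ref{lem:known}(i) bounds the two exponentials by $C(1+|\xi|)^N$ and $C(1+|\zeta|)^N$. With \eqref{Tlk} we obtain
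\begin{equation}\label{doi}
\|\phi_l[\varphi(\La),Z]\phi_kf\|_{L^\infty}\le C\|M_{lk}\|_{C^{2N+3}}\,2^{k+l-(l-k)_+/2}\,2^{-ks}\|f\|_{B^s}.
\end{equation}

Take $\varphi=\phi_j$. Then $M_{lk}=0$ unless $|l-j|\le1$ or $|k-j|\le1$, and $\|M_{lk}\|_{C^{2N+3}}\le C4^{-\max(k,l)}$. For $|k-l|\ge3$ this bound comes from the size of the denominator, and for $|k-l|\le2$ from the smoothness of the divided difference. So the right side of \eqref{doi} is at most
\[
C2^{-(k-l)_+-\frac32(l-k)_+}\,2^{-ks}\|f\|_{B^s}.
\]
Summing over these pairs $(k,l)$ gives \eqref{comm1}.

Take $\varphi(\lambda)=\lambda$. Then $m=(\lambda+\mu)^{-1}$ and $\|M_{lk}\|_{C^{2N+3}}\le C2^{-\max(k,l)}$. The right side of \eqref{doi} is at most $C2^{\min(k,l)-ks}\|f\|_{B^s}$, and summing over $k$ gives \eqref{comm2}.
\end{pf}

\subsection{Spectral localization and the gain of one derivative}

\begin{prop}\label{prop:gain}
Let $0<s<3/2$. If $f\in B^s$ and $h=(\La+Z)f\in B^s$, then
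\[
\|f\|_{B^{s+1}}\le C(\|h\|_{B^s}+\|f\|_{B^s}).
\]
\end{prop}

\begin{pf}
Let $f_j=\phi_jf$ be nonzero, and let $|f_j|$ attain its maximum at $x_0\in\Om$. We may assume $f_j(x_0)>0$. In the formula
\begin{equation}\label{subord}
\La g(x_0)=\frac1{2\sqrt\pi}\int_0^\infty\big(g(x_0)-e^{-\rho A}g(x_0)\big)\rho^{-3/2}\,d\rho
\end{equation}
with $g=f_j$, the integrand is nonnegative. By \eqref{bern}, the difference in it is at least $f_j(x_0)/2$ for $\rho\ge C4^{-j}$. Hence $\La f_j(x_0)\ge c2^j\|f_j\|_{L^\infty}$. Since $Zf_j(x_0)=0$, it remains to evaluate
$(\La+Z)f_j=\phi_jh-[\phi_j,Z]f$ at $x_0$ and apply \eqref{comm1}.
\end{pf}

We also need right-hand sides that do not vanish on the boundary.

\begin{lem}\label{lem:nonzero}
Let $0<\sigma<1$ and $h\in C^\sigma$.

{\rm (i)} We have $\|Z\La^{-1}h\|_{B^\sigma}\le C\|h\|_{C^\sigma}$.

{\rm (ii)} If $f\in B^\sigma$ and $(\La+Z)f=h$, then
$\|\La f-h\|_{B^\sigma}\le C(\|h\|_{C^\sigma}+\|f\|_{B^\sigma})$.

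{\rm (iii)} Uniformly for $x\in\pa\Om$, as $r\downarrow0$,
\[
\La^{-1}h(x+r\nu)=\frac2\pi h(x)\,r\log\frac1r+O(r).
\]
\end{lem}

\begin{pf}
Let $f_0=\La^{-1}h\in B^1\cap X^1$. Then $\La Zf_0=\dv(bh)+[\La,Z]f_0$. Both terms lie in $B^{\sigma-1}$, by \eqref{div} and \eqref{comm2}. This proves (i). For (ii), apply Proposition \ref{prop:gain} to $(\La+Z)(f-f_0)=-Zf_0$. Part (iii) is proved in Appendix \ref{app}.
\end{pf}

\subsection{Boundary values of the nonlinear term}

For $k\ge1$ define
\begin{equation}\label{Rk}
R_k(f,g)=(-\Delta)^k\{f,g\}-\{f,(-\Delta)^kg\}.
\end{equation}
By the Leibniz rule, $R_k(f,g)$ is a linear combination of products $\pa^\alpha f\,\pa^\beta g$ with
\[
|\alpha|+|\beta|=2k+2,\qquad|\alpha|\ge2,\qquad|\beta|\ge1 .
\]
So it contains at most $2k+1$ derivatives of $f$ and at most $2k$ derivatives of $g$.

Complex notation makes these expressions tractable. Let $\pa=\frac12(\pa_1-i\pa_2)$, and for real $f,g$ put
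\[
J_l(f,g)=4^l\im\big(\pa^lf\,\overline{\pa^lg}\big).
\]
Then $J_0=0$ and $J_1=\{f,g\}$. From $\Delta=4\pa\bar\pa$ we get, for $l\ge1$,
\begin{equation}\label{Jrec}
\Delta J_l(f,g)=J_{l+1}(f,g)+J_l(\Delta f,g)+J_l(f,\Delta g)+J_{l-1}(\Delta f,\Delta g).
\end{equation}
In particular $R_1(f,g)=-J_2(f,g)-\{\Delta f,g\}$.

Regard $\tau$ as a complex number. On $\pa\Om$ put $\beta_l[f]=2i\,\tau^l\pa^lf$, so that
\[
J_l(f,g)=4^{l-1}\im\big(\beta_l[f]\,\overline{\beta_l[g]}\big)\quad\text{on }\pa\Om .
\]
The arclength derivative is $\tau\pa+\bar\tau\bar\pa$, and $\tau'=i\kappa\tau$. Therefore, if $f=0$ on $\pa\Om$,
\begin{equation}\label{beta}
\beta_0[f]=0,\qquad\beta_1[f]=f_\nu,\qquad
\beta_{l+1}[f]=\beta_l[f]'-il\kappa\beta_l[f]-\tfrac14\beta_{l-1}[\Delta f].
\end{equation}
If also $\Delta f=0$ on $\pa\Om$, then $\beta_2[f]=f_\nu'-i\kappa f_\nu$. For two such functions,
\begin{equation}\label{J2}
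J_2(f,g)=4\kappa\,(f_\nu'g_\nu-f_\nu g_\nu')\quad\text{on }\pa\Om .
\end{equation}

\section{Proof of Theorem \ref{thm:1}}

We begin with analyticity in a low norm.

\begin{prop}\label{prop:an}
The map $(t,\theta_0)\mapsto\theta(t)$ is real analytic from $(0,\infty)\times X^2$ to $X^2$, and each solution is locally bounded in $X^{5/2}$ on $(0,\infty)$. If $\Om$ is a disc and $\mathcal R_\omega$ is the rotation by the angle $\omega$, then for $t>0$ the map $\omega\mapsto\theta(t)\circ\mathcal R_\omega\in X^2$ is real analytic near $0$.
\end{prop}

\begin{pf}
Put $\mathcal N(f,g)=\{\La^{-1}f,g\}$. The space $H^{3/2}(\Om)$ is an algebra and $\mathcal N(f,g)$ vanishes on $\pa\Om$. Hence
\begin{equation}\label{N1}
\|\mathcal N(f,g)\|_{3/2}\le C\|f\|_{3/2}\|g\|_{5/2}.
\end{equation}
If $f,g$ are finite sums of eigenfunctions, then $\mathcal N(f,g)\in X^2$ and
$\langle\mathcal N(f,g),g\rangle_2=\langle R_1(\La^{-1}f,g),Ag\rangle$.
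Using $H^{1/2}\subset L^4$, $H^{3/2}\subset L^\infty$ and density, we obtain for $f,g\in X^{5/2}$
\begin{equation}\label{N2}
|\langle\mathcal N(f,g),g\rangle_2|\le C\|f\|_{5/2}\|g\|_2^2 .
\end{equation}

Fix $T>0$ and let
\[
\mathbb E=L^2(0,T;X^{5/2})\cap H^1(0,T;X^{3/2})\subset C([0,T];X^2).
\]
By \eqref{class} and \eqref{N1}, $\theta\in\mathbb E$. Also by \eqref{N1}, the formula
\[
\mathcal F(\sigma,\Theta)=\big(\pa_t\Theta+\sigma\La\Theta+\sigma\mathcal N(\Theta,\Theta),\ \Theta(0)\big)
\]
defines a continuous polynomial map $\mathbb R\times\mathbb E\to L^2(0,T;X^{3/2})\times X^2$. Its derivative in $\Theta$ at $(1,\theta)$ corresponds to the problem
\[
\pa_tg+\La g+\mathcal N(\theta,g)+\mathcal N(g,\theta)=F,\qquad g(0)=g_0 .
\]
For this problem, \eqref{N1} and \eqref{N2} give
\[
\frac d{dt}\|g\|_2^2+\|g\|_{5/2}^2\le C\big(1+\|\theta\|_{5/2}^2\big)\|g\|_2^2+C\|F\|_{3/2}^2 .
\]
This estimate holds both for $g\in\mathbb E$ and for Galerkin approximations. So the derivative is an isomorphism. The same estimate gives uniqueness in $\mathbb E$ for the nonlinear equation, since the difference of two solutions solves the equation linearized at their average.

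By the analytic implicit function theorem, the solution $\Theta$ of $\mathcal F(\sigma,\Theta)=(0,\theta_0)$ depends analytically on $(\sigma,\theta_0)$ for $\sigma$ near $1$. By uniqueness, $\Theta(t)=\theta(\sigma t)$. Evaluation at a fixed $t>0$ proves the first assertion. Differentiation in $\sigma$ gives $t\pa_t\theta\in L^2(0,T;X^{5/2})$, which proves the second.

On a disc, $\pa_\vartheta$ commutes with $\La$ and maps $X^{5/2}$ to $X^{3/2}$. Add the term $-\omega\pa_\vartheta\Theta$ to the first component of $\mathcal F(1,\Theta)$. The corresponding solution is $\theta(t)\circ\mathcal R_{\omega t}$, and the same argument applies.
\end{pf}

Whenever $\theta(t)\in C^{2k}(\cl)$ and $\psi(t)\in C^{2k+1}(\cl)$, we define
\begin{equation}\label{Gk}
\Gamma_k(t)=-R_k(\psi(t),\theta(t))\big|_{\pa\Om}.
\end{equation}
The notation $\Gamma_k\equiv0$ means that $\Gamma_k$ vanishes on all of $(0,\infty)\times\pa\Om$.

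\begin{prop}\label{prop:ladder}
Let $k\ge1$, and assume that $\Gamma_i\equiv0$ for $1\le i<k$. (For $k=1$ there is no assumption.)

{\rm (i)} The solution is locally bounded in $B^{2k+1}$, and real analytic in $B^s$ for every $s<2k+1$, on $(0,\infty)$. In particular $\Gamma_k$ is defined, and it is real analytic from $(0,\infty)$ to $C(\pa\Om)$.

{\rm (ii)} For $t>0$ and $0<\sigma<\frac12$, we have $\La^{2k+1}\theta(t)\in C^\sigma$, and its boundary value is $\Gamma_k(t)$.

{\rm (iii)} The expansion \eqref{expk} holds, and $\theta(t)\in X^s$ for $s<2k+\frac32$. If $\Gamma_k(t,\cdot)\not\equiv0$, then $\theta(t)$ is neither in $W^{2k+1,\infty}$ nor in $H^{2k+3/2}$.
\end{prop}

\begin{pf}
We write $\theta\in\mathcal O(s)$ if $\theta$ is real analytic from $(0,\infty)$ to $B^{s'}$ for all $s'<s$. By Proposition \ref{prop:an} and Lemma \ref{lem:two}, it is enough to check local boundedness in these spaces. All bounds below are locally uniform in $t$, and $\sigma\in(0,\frac12)$ is arbitrary.

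Step 1 (Start of the induction).
Since $X^{5/2}\subset B^{3/2}$, we have $\theta\in\mathcal O(\frac32)$, and $\psi$ is locally bounded in $C^{5/2}$. Thus $Z=u(t)\cdot\nabla$ is of the form \eqref{adm}. Proposition \ref{prop:gain}, applied to $(\La+Z)\theta=-\pa_t\theta$, gives $\theta\in\mathcal O(\frac52)$.

Step 2 (The equation for $A^k\theta$).
Suppose that $\theta\in\mathcal O(2k+\frac12)$ and that $\Gamma_i\equiv0$ for $1\le i<k$. Then $Z\theta\in C^{2k-1+\sigma}$, and $Z\theta=0$ on $\pa\Om$. For $1\le i<k$ we have
\[
(-\Delta)^iZ\theta=ZA^i\theta+R_i(\psi,\theta),
\]
and both terms vanish on $\pa\Om$. Hence $A^{k-1}Z\theta=(-\Delta)^{k-1}Z\theta\in H^1_0$.

Let $f=A^k\theta\in B^\sigma$. The functionals $A^kZ\theta$ and $Zf+R_k(\psi,\theta)$ both belong to $H^{-1}$. They agree on $C_0^\infty(\Om)$ by \eqref{Rk}, so they are equal. Applying $A^k$ to \eqref{QG1}, we find
\begin{equation}\label{eqf}
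(\La+Z)f=h,\qquad h=-A^k\pa_t\theta-R_k(\psi,\theta).
\end{equation}
Here $A^k\pa_t\theta\in B^\sigma$, $\theta\in C^{2k+\sigma}$ and $\psi\in C^{2k+1+\sigma}$. So $h\in C^\sigma$ and $h=\Gamma_k$ on $\pa\Om$. Lemma \ref{lem:nonzero}(ii) gives $\La f-h\in B^\sigma$, which is (ii). Since $C^\sigma\subset B^0$, (i) follows too.

Step 3 (Passing from $k$ to $k+1$).
Suppose in addition that $\Gamma_k\equiv0$. Then $h\in B^\sigma$, so $f\in B^{1+\sigma}$ and $\theta\in\mathcal O(2k+\frac32)$. The formula for $h$ now shows that $h\in C^{1+\sigma}$. As $h$ vanishes on $\pa\Om$, we have $h\in B^{1+\sigma}$. Proposition \ref{prop:gain} gives $f\in B^{2+\sigma}$, that is, $\theta\in\mathcal O(2k+\frac52)$. This proves (i) and (ii) by induction.

Step 4 (Proof of (iii)).
The expansion \eqref{expk} follows from (ii) and Lemma \ref{lem:nonzero}(iii). Since $C^\sigma\subset X^{\sigma'}$ for $\sigma'<\sigma<\frac12$, we have $\theta(t)\in X^s$ for $s<2k+\frac32$. If $\Gamma_k(t,x)\ne0$, then by \eqref{expk} the function $\Delta^k\theta(t)$ is not Lipschitz at $x$. If $\theta(t)\in H^{2k+3/2}$, then Lemma \ref{lem:known}(iv) gives $\theta(t)\in X^{2k+3/2}$ and
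$\int_\Om|\La^{2k+1}\theta(t)|^2/d<\infty$. By (ii), this forces $\Gamma_k(t,\cdot)\equiv0$.
\end{pf}

\noindent{\bf Proof of Theorem \ref{thm:1}.}
(i) The regularity statements are Proposition \ref{prop:ladder} with $k=1$. The functions $\theta,\Delta\theta,\psi,\Delta\psi$ vanish on $\pa\Om$. So $\Gamma_1=J_2(\psi,\theta)$ there, and \eqref{J2} gives \eqref{Gamma1}.

Choose $\eta\in C^\infty(\cl)$ equal to $d$ near $\pa\Om$, and let $Z_0=\nabla^\perp\eta\cdot\nabla$. In the coordinates $x+r\nu$ near the boundary,
\[
\Delta=\pa_r^2-\frac{\kappa}{1-\kappa r}\pa_r+Z_0^2 .
\]
By Lemma \ref{lem:nonzero}(i) with $h=\La^3\theta$, we have $Z_0A\theta\in C^\sigma$. Therefore
\[
-\Delta Z_0\theta=Z_0A\theta+R_1(\eta,\theta)\in C^\sigma .
\]
As $Z_0\theta=0$ on $\pa\Om$, the Schauder estimate gives $Z_0\theta\in C^{2+\sigma}$. Hence $Z_0^2\theta=O(r)$. Together with \eqref{expk} for $k=1$, this yields
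\[
\pa_r^2\theta=\kappa\theta_\nu+\frac2\pi\Gamma_1\,r\log r+O(r).
\]
Integrating twice in $r$ gives \eqref{expansion}.

(ii) Formula \eqref{Gamma1} has the form $\Gamma_1(t)=\mathcal Q(\theta(t))$, where $\mathcal Q:X^2\to H^{-1/2}(\pa\Om)$ is a continuous quadratic map. We claim that $\mathcal Q\ne0$.

Take an arc of $\pa\Om$ on which $\kappa>0$. By Hopf's lemma, $(e_1)_\nu$ has no zeros. The normal derivatives of the $e_n$ span a dense subspace of $H^{1/2}(\pa\Om)$, because $f\mapsto f_\nu$ maps $X^2$ onto that space. So for some $n\ge2$ the ratio $(e_n)_\nu/(e_1)_\nu$ is not constant on the arc. By \eqref{J2},
\[
\mathcal Q(e_1+e_n)=(\lambda_1^{-1}-\lambda_n^{-1})J_2(e_1,e_n)\big|_{\pa\Om}\ne0 .
\]

Since $e^{-\La}C_0^\infty(\Om)$ is dense in $X^2$, there is $f\in C_0^\infty(\Om)$ with $\mathcal Q(e^{-\La}f)\ne0$. Let
\[
\mathcal U=\{\theta_0\in X^2:\ \mathcal Q(\theta(1))\ne0\}.
\]
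By Proposition \ref{prop:an}, $\mathcal Q(\theta(1))$ is analytic in $\theta_0$, and so $\mathcal U$ is open. For $\theta_0=\varepsilon f$ we have $\theta(1)=\varepsilon e^{-\La}f+O(\varepsilon^2)$ in $X^2$. Thus $\varepsilon f\in\mathcal U$ for some $\varepsilon>0$. On any line through $\varepsilon f$, the points outside $\mathcal U$ are isolated. This proves both density statements.

If $\theta_0\in\mathcal U$, the analytic map $t\mapsto\Gamma_1(t)$ is not identically zero, so its zeros form a discrete set. Proposition \ref{prop:ladder}(iii) completes the proof.
\hfill$\Box$

\section{Proof of Theorems \ref{thm:2} and \ref{thm:3}}

We first solve the overdetermined problem that will arise as $t\to\infty$. We use unique continuation in the following form: a solution of $\Delta y+\lambda^2y=0$ in $\Om$, smooth on $\cl$, with $y=y_\nu=0$ on an arc of $\pa\Om$, vanishes identically. Indeed, its extension by zero across the arc is a weak solution, hence real analytic.

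\begin{prop}\label{prop:rigid}
Let $w,v$ be real nonzero eigenfunctions, $\La w=\lambda w$ and $\La v=\mu v$, with $\lambda\ne\mu$. Let $\Sigma$ be the outer boundary curve of $\Om$.

{\rm (i)} If $\Delta^i\{w,v\}=0$ on $\Sigma$ for $i=1,2$, then $\kappa w_\nu^3$ is a nonzero constant on $\Sigma$.

{\rm (ii)} Suppose further that $\Delta^i\{w,v\}=0$ on $\Sigma$ for $i=3,4$, or that $\kappa$ is constant on $\Sigma$. Then $\Om$ is a disc or a concentric annulus, and $w$ is radial.
\end{prop}

\begin{pf}
Write $J_l=J_l(w,v)$. By \eqref{Jrec},
\[
J_{l+1}=(\Delta+\lambda^2+\mu^2)J_l-\lambda^2\mu^2J_{l-1}\quad\text{in }\Om .
\]
So $J_{l+1}$ is a linear combination of $J_1,\Delta J_1,\dots,\Delta^lJ_1$. As $J_1=0$ on $\Sigma$, the conditions for $i\le l$ imply $J_2=\dots=J_{l+1}=0$ on $\Sigma$. Put
\[
g=w_\nu,\qquad a=\lambda^2/4,\qquad\tilde a=\mu^2/4 .
\]

Step 1 (The conditions $J_2=J_3=0$).
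The curvature is positive on some arc of $\Sigma$, and $g$ does not vanish identically on any arc. So the set $\{\kappa g\ne0\}\subset\Sigma$ has a nonempty component $I$. By \eqref{J2}, $v_\nu/g$ is constant on $I$, and by unique continuation the constant is nonzero. After multiplying $v$ by a number, we have $v_\nu=g$ on $I$.

By \eqref{beta}, on $I$ we have $\beta_l[w]=\beta_l(a)$ and $\beta_l[v]=\beta_l(\tilde a)$, where
\[
\beta_0=0,\qquad\beta_1=g,\qquad\beta_{l+1}(a)=\beta_l(a)'-il\kappa\beta_l(a)+a\beta_{l-1}(a).
\]
The condition $J_l=0$ reads $\im\big(\beta_l(a)\overline{\beta_l(\tilde a)}\big)=0$. We compute
\[
\beta_2=g'-i\kappa g,\qquad
\beta_3(a)=P+ag-i(\kappa'g+3\kappa g'),\qquad P:=g''-2\kappa^2g .
\]
Thus $J_3=0$ means $(a-\tilde a)g(\kappa'g+3\kappa g')=0$, that is,
\begin{equation}\label{c3}
\kappa'g+3\kappa g'=0 .
\end{equation}
So $\kappa g^3$ is a nonzero constant on $I$. By continuity $\kappa g$ cannot vanish at an endpoint of $I$. Hence $I=\Sigma$, which proves (i). In particular $\kappa>0$ on $\Sigma$. Changing the signs of $w$ and $v$ if necessary, we may assume that $g>0$ and $\kappa=c_1g^{-3}$ with $c_1>0$.

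Step 2 (The condition $J_4=0$).
Now $\beta_3(a)=P+ag$, and therefore
\[
\beta_4(a)=P'-3i\kappa P+aE,\qquad E:=2g'-4i\kappa g .
\]
The condition $J_4=0$ becomes
\[
0=\im\big((P'-3i\kappa P)\overline E\big)=2\kappa\,(2gP'-3Pg').
\]
Hence $P=c_2g^{3/2}$ for a constant $c_2$. We have $c_2\ne0$, since otherwise $g''=2\kappa^2g>0$ on a closed curve. With $Q=P/g=c_2g^{1/2}$ we obtain
\[
\beta_3(a)=(a+Q)g,\qquad\beta_4(a)=\big(a+\tfrac34Q\big)E .
\]

Step 3 (The condition $J_5=0$).
By \eqref{c3},
\[
E'-4i\kappa E=2g''-16\kappa^2g-4i(\kappa'g+3\kappa g')=(2Q-12\kappa^2)g .
\]
It follows that
\[
\beta_5(a)=\big(a+\tfrac34Q\big)(2Q-12\kappa^2)g+a(a+Q)g+\tfrac34Q'E .
\]
The imaginary part is $-3\kappa gQ'$, which does not depend on $a$. Moreover
\[
\beta_5(a)-\beta_5(\tilde a)=(a-\tilde a)\,g\,(3Q-12\kappa^2+a+\tilde a).
\]
So $J_5=0$ gives
\[
Q'\,\big(3c_2g^{1/2}-12c_1^2g^{-6}+a+\tilde a\big)=0 .
\]
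If $g'\ne0$ on some arc, then $Q'\ne0$ there. The bracket would then vanish for all $g$ in an interval, which is impossible because $c_1\ne0$. Hence $g$ and $\kappa$ are constant on $\Sigma$.

Step 4 (Symmetry).
Under either assumption of (ii), $\Sigma$ is a circle and $g$ is constant on it. Use polar coordinates about its center. The function $\pa_\vartheta w$ solves $\Delta y+\lambda^2y=0$ with zero Cauchy data on $\Sigma$, so $\pa_\vartheta w=0$ in $\Om$. On $\pa\Om$ we have $\nabla w=w_\nu\nu$, and $w_\nu\ne0$ on a dense subset. Thus the rotation field is tangent to $\pa\Om$ everywhere, and all boundary curves are concentric circles. Since $\Om$ is connected, it is a disc or an annulus.
\end{pf}

The next lemma extracts an eigenfunction from a decaying solution. The argument follows \cite{FS}.

\begin{lem}\label{lem:quot}
Let $m\ge1$, and let $f\in C^1([1,\infty);X^{2m+1/2})$ be not identically zero. Suppose that $G=\pa_tf+\La f$ satisfies
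\begin{equation}\label{hyp}
|\langle G,f\rangle|\le\varepsilon\|f\|_0^2,\qquad
|\langle G,f\rangle_{2m}|\le\varepsilon\|f\|_{2m}^2,\qquad
\|G\|_0\le\varepsilon\|f\|_{2m},
\end{equation}
where $\varepsilon(t)=C_0e^{-c_0t}$ and $c_0>0$. Then there is an eigenfunction $w\ne0$, with $\La w=\lambda w$, such that $e^{\lambda t}f(t)\to w$ in $X^s$ for every $s<2m$.
\end{lem}

\begin{pf}
Start from a time at which $f\ne0$. As long as $f\ne0$,
\[
\frac d{dt}\log\frac{\|f\|_{2m}}{\|f\|_0}
\le\frac{\|f\|_{1/2}^2}{\|f\|_0^2}-\frac{\|f\|_{2m+1/2}^2}{\|f\|_{2m}^2}+2\varepsilon\le2\varepsilon,
\]
because $s\mapsto\log\|f\|_s$ is convex. Hence $\|f\|_{2m}\le C\|f\|_0$, and so $\frac d{dt}\log\|f\|_0\ge-C$. Thus $f$ never vanishes afterwards, and
\[
\lambda_*=\sup\{a:\ e^{at}\|f(t)\|_0\text{ is bounded}\}
\]
is finite. It is nonnegative by the first inequality in \eqref{hyp}. The third inequality gives $\|G\|_0\le Ce^{-(\lambda_*+c_0/2)t}$.

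Put $a=\lambda_*+c_0/4$. We apply Duhamel's formula to each mode with $\lambda_n<a$, and to the projection onto the remaining modes. This gives constants $\alpha_n$ such that
\[
f(t)=\sum_{\lambda_n<a}\alpha_ne^{-\lambda_nt}e_n+O(e^{-at})\quad\text{in }L^2 .
\]
Since $a>\lambda_*$, not all $\alpha_n$ vanish. Let $\lambda$ be the least eigenvalue that appears. Then $e^{\lambda t}f(t)$ converges in $L^2$ to a nonzero eigenfunction. It is bounded in $X^{2m}$, and interpolation finishes the proof.
\end{pf}

\begin{prop}\label{prop:asym}
Let $m\ge2$, let $\theta_0\ne0$, and suppose that $\Gamma_i\equiv0$ for $1\le i<m$.

{\rm (i)} There is an eigenfunction $w\ne0$, with $\La w=\lambda w$, such that $e^{\lambda t}\theta(t)\to w$ in $X^s$ for $s<2m$.

{\rm (ii)} Either $\theta_0$ is an eigenfunction, or there is an eigenfunction $v\ne0$, with an eigenvalue different from $\lambda$, such that
\[
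\Delta^i\{w,v\}=0\quad\text{on }\pa\Om,\qquad 1\le i<m .
\]

{\rm (iii)} If $\Om$ is a disc or a concentric annulus and $w$ is radial, then $\theta_0$ is radial.
\end{prop}

\begin{pf}
Step 1 (An energy identity).
Let $Z=u\cdot\nabla$. For a constant $\lambda\ge0$, put $\xi=\theta-\lambda\psi$. Since $\{\psi,\psi\}=0$, we have $Z\theta=Z\xi$, and therefore
\begin{equation}\label{eqxi}
\pa_t\xi+\La\xi=-Z\xi+\lambda\La^{-1}Z\xi .
\end{equation}
By Proposition \ref{prop:ladder}, $\xi$ is analytic in $X^{2m+1/2}$, and $\xi(t)\in X^{2m+1}$. Thus $Z\xi\in H^{2m}$. As in Step 2 of that proof, $\Delta^iZ\xi=0$ on $\pa\Om$ for $0\le i<m$. So $Z\xi\in X^{2m}$. Since $\langle ZA^m\xi,A^m\xi\rangle=0$, we get
\begin{equation}\label{ident}
\langle Z\xi,\xi\rangle_{2m}=\langle R_m(\psi,\xi),A^m\xi\rangle .
\end{equation}
The identity \eqref{ident} also holds with $1$ in place of $m$. The terms of $R_m(\psi,\xi)$ are products of derivatives of $\nabla^2\psi$ and $\nabla\xi$ of total order $2m-1$. Moser's product inequality and $H^{3/2}\subset L^\infty$ give
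\begin{equation}\label{moser}
\|R_m(\psi,\xi)\|_{L^2}\le C\big(\|\theta\|_{5/2}\|\xi\|_{2m}+\|\theta\|_{2m}\|\xi\|_{5/2}\big).
\end{equation}

Step 2 (Decay).
For $t>0$ the solution is classical. At a positive maximum of $\pm\theta(t)$, formula \eqref{subord} and Lemma \ref{lem:known}(ii) give $\pm\La\theta\ge c|\theta|$. So $\|\theta(t)\|_{L^\infty}$ decays exponentially, and $\theta\ge0$ if $\theta_0\ge0$.

By Lemma \ref{lem:known}(iv) and elliptic regularity, $\|\psi\|_{W^{l+1,p}}\le C\|\theta\|_{W^{l,p}}$ for $l=1,2$ and $1<p<\infty$. We also use the Gagliardo--Nirenberg inequalities \cite{BM}
\[
\|\theta\|_{W^{1,5}}\le C\|\theta\|_{L^\infty}^{3/5}\|\theta\|_{5/2}^{2/5},\qquad
\|\theta\|_{W^{2,5/2}}\le C\|\theta\|_{L^\infty}^{1/5}\|\theta\|_{5/2}^{4/5}.
\]
Then \eqref{ident} with $m=1$ and $\lambda=0$ yields
\[
\frac12\frac d{dt}\|\theta\|_2^2+\|\theta\|_{5/2}^2
\le C\|\theta\|_{W^{1,5}}\|\theta\|_{W^{2,5/2}}^2\le C\|\theta\|_{L^\infty}\|\theta\|_{5/2}^2 .
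\]
For large $t$ the right side is absorbed by the left. Hence $\|\theta(t)\|_2^2$ and $\int_t^{t+1}\|\theta\|_{5/2}^2$ decay exponentially, and $\int_1^\infty\|\theta\|_{5/2}\,dt<\infty$. Now \eqref{ident} and \eqref{moser} with $\lambda=0$ give
\[
\frac12\frac d{dt}\|\theta\|_{2m}^2+\lambda_1\|\theta\|_{2m}^2\le C\|\theta\|_{5/2}\|\theta\|_{2m}^2 .
\]
Therefore
\begin{equation}\label{decay}
\|\theta(t)\|_{2m}\le Ce^{-\lambda_1t},\qquad t\ge1 .
\end{equation}

Step 3 (Proof of (i) and (ii)).
We have $\langle Z\xi,\xi\rangle=0$ and
\[
\|\La^{-1}Z\xi\|_0\le\|u\|_{L^\infty}\|\xi\|_0,\qquad
\|\La^{-1}Z\xi\|_{2m}\le C\|\theta\|_{2m}\|\xi\|_{2m}.
\]
Together with \eqref{ident}, \eqref{moser} and \eqref{decay}, this shows that the right side of \eqref{eqxi} satisfies \eqref{hyp}. If $\xi$ vanishes on $[1,\infty)$, then by analyticity and continuity it vanishes on $[0,\infty)$. So Lemma \ref{lem:quot} with $f=\theta$ proves (i).

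Now let $\lambda$ be the eigenvalue found in (i). If $\xi=\theta-\lambda\psi$ vanishes identically, then $\La\theta_0=\lambda\theta_0$. Otherwise Lemma \ref{lem:quot} gives $e^{\mu t}\xi(t)\to v\ne0$ in $X^s$ for $s<2m$, where $\La v=\mu v$. We have $\mu\ne\lambda$, because $\xi=(1-\lambda\La^{-1})\theta$ is orthogonal to the eigenspace of $\lambda$. By the Sobolev embedding,
\[
e^{\mu t}\xi\to v\quad\text{in }C^{2m-2}(\cl),\qquad
e^{\lambda t}\psi\to w/\lambda\quad\text{in }C^{2m-1}(\cl).
\]
For $1\le i<m$ we have $R_i(\psi,\xi)=(-\Delta)^iZ\xi=0$ on $\pa\Om$. Multiply by $e^{(\lambda+\mu)t}$ and let $t\to\infty$. This gives $R_i(w,v)=0$ on $\pa\Om$. Since $\{w,A^iv\}=0$ on $\pa\Om$, (ii) follows.

Step 4 (Proof of (iii)).
The function $\chi=\pa_\vartheta\theta$ is analytic in $X^3$ and solves
\[
\pa_t\chi+\La\chi=-\mathcal N(\theta,\chi)-\mathcal N(\chi,\theta).
\]
We have $\|\mathcal N(\chi,\theta)\|_s\le C\|\theta\|_3\|\chi\|_s$ for $s=0$ and $s=2$. By \eqref{N2} and \eqref{decay}, the conditions \eqref{hyp} hold for $\chi$ with the index $1$ in place of $m$.

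Suppose that $\theta_0$ is not radial. Then $\chi$ is not identically zero on $[1,\infty)$, by analyticity. So $e^{\rho t}\chi(t)\to y\ne0$ in $X^{7/4}$, where $\La y=\rho y$, and the normal derivatives converge in $L^2(\pa\Om)$. By \eqref{Gamma1}, the identity $\Gamma_1\equiv0$ on the outer circle reads
\[
\theta_\nu\,(\La^{-1}\chi)_\nu=\psi_\nu\,\chi_\nu .
\]
In the limit we obtain $(\rho^{-1}-\lambda^{-1})w_\nu y_\nu=0$. On this circle $w_\nu$ is a nonzero constant, and $y_\nu\not\equiv0$. Hence $\rho=\lambda$. But then $y=\lim e^{\lambda t}\pa_\vartheta\theta=\pa_\vartheta w=0$, a contradiction.
\end{pf}

\noindent{\bf Proof of Theorem \ref{thm:2}.}
Let $\theta$ be nontrivial, and suppose that $\Gamma_1\equiv\Gamma_2\equiv\Gamma_3\equiv\Gamma_4\equiv0$. Proposition \ref{prop:asym}(ii) with $m=5$ gives eigenfunctions $w,v$ to which Proposition \ref{prop:rigid}(ii) applies. So $\Om$ is a disc or an annulus, and $w$ is radial. By Proposition \ref{prop:asym}(iii), $\theta_0$ is radial. Then $\theta$ is trivial, a contradiction.

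Hence there is a least $k\le4$ with $\Gamma_k\not\equiv0$. By Proposition \ref{prop:ladder}(i), the times at which $\Gamma_k(t,\cdot)\equiv0$ form a discrete set. The regularity assertions and \eqref{expk} are contained in the same proposition.

Finally, suppose that $k\ge3$. Proposition \ref{prop:asym}(ii) with $m=3$ and Proposition \ref{prop:rigid}(i) show that $\kappa$ has no zero on the outer boundary curve. If $\kappa$ were constant there, Proposition \ref{prop:rigid}(ii) and Proposition \ref{prop:asym}(iii) would again make $\theta$ trivial.
\hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{thm:3}.}
The bound $k\le2$ is part of Theorem \ref{thm:2}. Suppose that $\theta_0\ge0$ and $\Gamma_1\equiv0$. Then $\theta\ge0$, so the eigenfunction $w$ in Proposition \ref{prop:asym}(i), with $m=2$, is nonnegative. It is therefore a multiple of $e_1$, which is radial. By Proposition \ref{prop:asym}(iii), $\theta$ is trivial, a contradiction. Thus $k=1$.

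Fix $t>0$. The map $\omega\mapsto\theta(t)\circ\mathcal R_\omega$ is bounded in $B^{2k+1}$. By Proposition \ref{prop:an} and Lemma \ref{lem:two}, it is analytic near $0$ in $B^s$ for $s<2k+1$. Since $R_k$ commutes with rotations, $\Gamma_k(t,\cdot)$ is a real analytic function on the circle. It therefore has finitely many zeros unless it vanishes identically.
\hfill$\Box$

\appendix

\section{Boundary behavior of $\La^{-1}h$}\label{app}

\noindent{\bf Proof of Lemma \ref{lem:nonzero}(iii).}
Let $x\in\pa\Om$ and $x_r=x+r\nu$, with $r$ small. We use
\[
\La^{-1}h(x_r)=\frac1{\sqrt\pi}\int_0^\infty s^{-1/2}e^{-sA}h(x_r)\,ds .
\]
The range $s\le r^2$ contributes $O(r)$. So does the range $s\ge1$, because $e^{-sA}h$ vanishes on $\pa\Om$ and its gradient decays exponentially.

Let $r^2\le s\le1$. The gradient bound for $H_s$ gives
\[
|\nabla e^{-sA}(h-h(x))|\le Cs^{(\sigma-1)/2}
\]
on the segment from $x$ to $x_r$. Hence $h-h(x)$ contributes at most $Cr\int_0^1s^{\sigma/2-1}ds=O(r)$. It remains to treat the constant function $1$.

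Choose $\eta\in C^\infty(\cl)$, positive in $\Om$ and equal to $d$ near $\pa\Om$. Put $F_s=\erf(\eta/(2\sqrt s))$. This function vanishes on $\pa\Om$ and tends boundedly to $1$ in $\Om$ as $s\to0$. Since $|\nabla\eta|=1$ near $\pa\Om$, we have $|(\pa_s-\Delta)F_s|\le Cs^{-1/2}$ for $s\le1$. By Duhamel's formula,
\[
\|\nabla(F_s-e^{-sA}1)\|_{L^\infty}\le C\int_0^s(s-\rho)^{-1/2}\rho^{-1/2}\,d\rho\le C .
\]
Therefore, for $r^2\le s\le1$,
\[
e^{-sA}1(x_r)=\erf\Big(\frac r{2\sqrt s}\Big)+O(r)=\frac r{\sqrt{\pi s}}+O\big(r^3s^{-3/2}+r\big).
\]
Multiplying by $(\pi s)^{-1/2}$ and integrating over $[r^2,1]$ gives $\frac2\pi r\log\frac1r+O(r)$.
\hfill$\Box$

\end{document}
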